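# Theories of Frege structure beyond ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi constructed theories of Frege structure as strong as Feferman's $\mathsf T_0$, with a view to truth theories that could do the foundational work of set theory. We obtain the strength of set theory, and much more, from one semantic principle, *typical ambiguity*: some truth-preserving shift of the language raises a universe. Our base is a Kripke–Feferman theory with well-ordered universes, which is no stronger than $\mathsf T_0$. If induction is not extended to the shift, the principle is conservative. If induction is extended, the theory is mutually interpretable with $\mathsf{ZFC}$ plus a nontrivial elementary self-embedding of the universe and $\in$-induction for it. Finally, if the shift is an operation, the principle becomes a single sentence of the original language. It then proves the consistency of $\mathsf{ZFC}$ with a proper class of supercompact cardinals, and it is consistent relative to $\mathsf I_0$.

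## 1. Introduction

A Frege structure, in the sense of Aczel [2], is a combinatory algebra that carries a type-free notion of truth. Read axiomatically, it is a truth theory over an applicative base of merely arithmetical strength. Cantini [5] and Kahle [18] strengthened such theories by *universes*. These are classes that behave as truth predicates themselves and form a Tarski-like hierarchy. Hayashi [15] showed that several theories with universes are proof-theoretically equivalent to $\mathsf T_0$.

The interest of strong truth theories comes from Halbach's proposal [13] to trade assumptions about sets for semantic assumptions. Hayashi raises the prospect that such a theory might replace set theory as a foundation. The known theories fall far short of $\mathsf{ZFC}$. The systems of Fujimoto [11] and Hayashi lie within a small fragment of second-order arithmetic. The disquotational systems of Schindler [22] and of Picollo and Schindler [21] simulate second-order and higher-order quantification. The type-free system of Flagg and Myhill [10] and truth theories over set theory (see [9]) do reach $\mathsf{ZFC}$, but they have set theory built in. As far as we know, no truth theory has been shown to interpret $\mathsf{ZFC}$ without containing set-theoretic axioms in some form. The aim of this paper is to give such theories and to measure their strength.

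Our principle is an old one. Parsons [20] and Burge [4] observed that a general statement about a hierarchy of truth predicates cannot be meant at one particular level. They proposed reading it schematically, as Russell read the formulas of type theory. For type theory, Specker [23] expressed this *typical ambiguity* by a map that shifts the types and preserves everything else. We do the same for universes. A *shift* is a map $x\mapsto x^+$ that fixes the constants and satisfies

$$(xy)^+=x^+y^+,\qquad \mathrm T(x^+)\leftrightarrow \mathrm T(x),\qquad u\sqsubset u^+\ \text{ for some universe }u,$$

where $\sqsubset$ is the order of the hierarchy. These conditions do not mention sets, size or power sets. We add them to a theory $\mathsf{KFW}$, which is Kahle's theory $\mathsf{KFU}$ with axioms saying that the universes are well-ordered. Table 1 displays the results.

**Table 1. Theories of Frege structure**

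| Theory | The shift is | Strength |
|---|---|---|
| $\mathsf{KFO}$ | an operation | above $\mathsf{ZF}+\mathsf{WA}_0$, below $\mathsf{ZFC}+\mathsf I_0$ |
| $\mathsf{KFA}$ | a new symbol, allowed in induction | exactly $\mathsf{ZFC}_j$ |
| $\mathsf{KFUPI}$, $\mathsf{VFU}$ [15] | absent | exactly $\mathsf T_0$ |
| $\mathsf{KFA}{\upharpoonright}$ | a new symbol, barred from induction | at most $\mathsf T_0$ |

Here $\mathsf{ZFC}_j$ is $\mathsf{ZFC}$ with a nontrivial elementary embedding $j\colon V\to V$ that may occur in $\in$-induction, but not in Separation or Replacement. It lies between the $n$-ineffable cardinals and an $\omega$-Erdős cardinal. $\mathsf{WA}_0$ is the weakest form of Corazza's Wholeness Axiom. The last row shows that the shift axioms carry no set theory by themselves. As with Tarski's compositional axioms, the strength appears when induction is extended to the new vocabulary.

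The set theories in the table are due to Corazza [6, 7]; see also Hamkins [14] and Taranovsky [25]. That a symmetry together with induction can yield large cardinals is known from the study of $\mathsf{NFU}$ (see [8]). The closest technical predecessor is the work of Jeon and Matthews [17]. They obtain $\mathsf{ZFC}_j$ from an embedding over intuitionistic Kripke–Platek set theory, and $\mathsf{ZF}$ with the Wholeness Axiom from a Reinhardt set over $\mathsf{CZF}$. Our Lemma 4.4 adapts the usual critical point argument, which they also use. What is new here is the derivation of such embeddings from truth axioms, the use of universes as a substitute for the rank hierarchy, and the two model constructions.

The paper is organised as follows. Section 2 fixes the background. Section 3 introduces $\mathsf{KFW}$, interprets Kripke–Platek set theory in it, and describes its models. Section 4 determines the exact strength of $\mathsf{KFA}$. Section 5 gives the bounds for $\mathsf{KFO}$.

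## 2. Technical preliminaries

### 2.1. Total applicative theory

The language of $\mathsf{TON}$ has application, a predicate $\mathrm N$, and the constants $\mathsf k,\mathsf s,\mathsf p,\mathsf p_0,\mathsf p_1,\mathsf 0,\mathsf s_{\mathsf N},\mathsf p_{\mathsf N},\mathsf d_{\mathsf N}$. We write $(x,y)$ for $\mathsf pxy$ and $(x)_i$ for $\mathsf p_ix$. The axioms are:

- $\mathsf kab=a$, $\mathsf sabc=ac(bc)$, and $((a_0,a_1))_i=a_i$;
- the usual axioms for zero, successor, predecessor and definition by cases on $\mathrm N$;
- induction on $\mathrm N$.

We use $\lambda$-abstraction, a closed term $\mathsf{rec}$ with $\mathsf{rec}f=f(\mathsf{rec}f)$, and the resulting primitive recursion on $\mathrm N$ (see [5]). Arithmetical sentences are read over $\mathrm N$ in applicative theories and over $\omega$ in set theories.

### 2.2. System $\mathsf{KFU}$

The language $\mathcal L_{FS}$ adds the constants $\dot=,\dot{\mathsf N},\dot\neg,\dot\land,\dot\to,\dot\forall,\mathsf l$ and the predicates $\mathrm T,\mathrm U$. We write $x\mathbin{\dot\land}y$ for $\dot\land(x,y)$, and similarly for $\dot=$ and $\dot\to$. For a predicate $X$, let $\mathsf{KF}(X)$ be the universal closure of the consistency axiom $\neg[X(x)\land X(\dot\neg x)]$ and of the following equivalences:

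$$\begin{aligned}
X(x\mathbin{\dot=}y)&\leftrightarrow x=y, & X(\dot\neg(x\mathbin{\dot=}y))&\leftrightarrow x\ne y,\\
X(\dot{\mathsf N}x)&\leftrightarrow \mathrm N(x), & X(\dot\neg(\dot{\mathsf N}x))&\leftrightarrow\neg \mathrm N(x),\\
X(x\mathbin{\dot\land}y)&\leftrightarrow X(x)\land X(y), & X(\dot\neg(x\mathbin{\dot\land}y))&\leftrightarrow X(\dot\neg x)\lor X(\dot\neg y),\\
X(x\mathbin{\dot\to}y)&\leftrightarrow X(\dot\neg x)\lor X(y), & X(\dot\neg(x\mathbin{\dot\to}y))&\leftrightarrow X(x)\land X(\dot\neg y),\\
X(\dot\forall f)&\leftrightarrow\forall x\,X(fx), & X(\dot\neg(\dot\forall f))&\leftrightarrow\exists x\,X(\dot\neg(fx)),\\
X(\dot\neg(\dot\neg x))&\leftrightarrow X(x).
\end{aligned}$$

Let $\mathrm T_u(x)$ abbreviate $\mathrm T(ux)$. The formulas "$f$ is a *class*" and "$g$ *reflects* $f$" are

$$\mathrm C(f):\equiv\forall x\,[\mathrm T(fx)\lor \mathrm T(\dot\neg(fx))],$$

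$$f\sqsubset g:\equiv\forall x\,[\mathrm T(fx)\to \mathrm T_g(fx)]\land\forall x\,[\mathrm T(\dot\neg(fx))\to \mathrm T_g(\dot\neg(fx))].$$

An object $u$ with $\mathrm U(u)$ is called a *universe*.

**Definition 2.1** (cf. [15, 18]). $\mathsf{KFU}$ consists of $\mathsf{TON}$ with induction for $\mathcal L_{FS}$, of $\mathsf{KF}(\mathrm T)$, and of:

- $\mathrm U(u)\to\mathsf{KF}(\mathrm T_u)\land \mathrm C(u)$;
- (U-True) $\mathrm U(u)\land \mathrm T_u(x)\to \mathrm T(x)$;
- (Lim) $\mathrm C(f)\to \mathrm U(\mathsf lf)\land f\sqsubset\mathsf lf$.

### 2.3. Set theories with an embedding

$\mathsf{KP}$ denotes Kripke–Platek set theory with Infinity and full $\in$-induction. We use freely that rank, the map $\alpha\mapsto L_\alpha$, and satisfaction in set structures are $\Delta_1$ in $\mathsf{KP}$ [3].

**Definition 2.2.** The theory $\mathsf{ZFC}_j$, in the language $\{\in,j\}$, consists of:

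1. $\mathsf{ZFC}$ for formulas without $j$;
2. $\varphi(\vec x)\leftrightarrow\varphi(j(\vec x))$ for all formulas $\varphi$ without $j$;
3. $\in$-induction for all formulas;
4. $j(\alpha)\neq\alpha$ for some ordinal $\alpha$.

The theory $\mathsf{KP}_j$ has $\mathsf{KP}$ in place of $\mathsf{ZFC}$ in item 1, and has item 2 only for $\Sigma_1$-formulas.

Thus $\mathsf{ZFC}_j$ is Corazza's $\mathsf{ZFC}+\mathsf{BTEE}$ with $\in$-induction, which holds automatically in transitive models.

**Fact 2.3** ([7]). For each $n$, $\mathsf{ZFC}_j$ proves that the least ordinal moved by $j$ is an $n$-ineffable cardinal. If there is an $\omega$-Erdős cardinal, then $\mathsf{ZFC}_j$ has a transitive model.

The theory $\mathsf{ZF}+\mathsf{WA}_0$ says that $j$ is a nontrivial elementary self-embedding of a $\mathsf{ZF}$ universe and that $j{\upharpoonright}x$ is a set for every set $x$. The axiom $\mathsf I_0$ says that for some $\lambda$ there is an elementary embedding $J\colon L(V_{\lambda+1})\to L(V_{\lambda+1})$ with critical point below $\lambda$. As usual, $\lambda$ is the supremum of the critical sequence, so $J(\lambda)=\lambda$.

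In $\mathsf{ZF}$, call $\kappa$ *supercompact* if for every $\alpha>\kappa$ there are $\beta>\alpha$, a transitive set $N$ closed under functions with domain $V_\alpha$, and an elementary $i\colon V_\beta\to N$ with critical point $\kappa$ and $i(\kappa)>\alpha$.

**Fact 2.4** (Woodin [26]; see [12, §6.3]). $\mathsf{ZF}$ with a proper class of supercompact cardinals is equiconsistent with $\mathsf{ZFC}$ with a proper class of supercompact cardinals.

## 3. Frege structure with well-ordered universes

### 3.1. System $\mathsf{KFW}$

**Definition 3.1.** $\mathsf{KFW}$ is $\mathsf{KFU}$ with the following axioms, in which $u,v$ range over universes.

- (U-Nor) $\exists f\,[\mathrm C(f)\land u=\mathsf lf]$.
- (U-Tran) $\mathrm T_u(vx)\to \mathrm T_u(x)$.
- (U-Lin) $u\sqsubset v\ \lor\ v\sqsubset u\ \lor\ \forall x\,[\mathrm T_u(x)\leftrightarrow \mathrm T_v(x)]$.
- (UI) $\forall u\,[\forall v\sqsubset u\,A(v)\to A(u)]\to\forall u\,A(u)$, for every formula $A$.

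The first three are Kahle's structural principles, as listed in [15]. The schema (UI) says that the hierarchy is well-founded. We work in $\mathsf{KFW}$ until the end of Section 3.2.

Each formula $A$ without $\mathrm U$ has a term $\ulcorner A\urcorner$ with the same free variables. We put

$$\ulcorner s=t\urcorner:=s\mathbin{\dot=}t,\qquad \ulcorner \mathrm N(t)\urcorner:=\dot{\mathsf N}t,\qquad \ulcorner \mathrm T(t)\urcorner:=t,\qquad \ulcorner\forall x\,A\urcorner:=\dot\forall(\lambda x.\ulcorner A\urcorner),$$

and translate the connectives by their dotted versions. The symbols $\lor$ and $\exists$ are defined as usual. The formula $A^u$ results from replacing $\mathrm T$ by $\mathrm T_u$ in $A$.

A formula is *positive* if it is built by $\land,\lor,\forall,\exists$ from formulas $s=t$, $s\ne t$, $\mathrm N(t)$, $\neg \mathrm N(t)$ and $\mathrm T(t)$. A formula is *elementary in $w$* if $\mathrm U$ does not occur in it, $w$ is not bound in it, and $\mathrm T$ occurs only in the form $\mathrm T(wt)$.

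**Lemma 3.2.** Let $A$ be positive and let $u$ be a universe.

1. $\mathrm T(\ulcorner A\urcorner)\leftrightarrow A$, $\ \mathrm T_u(\ulcorner A\urcorner)\leftrightarrow A^u$, and $A^u\to A$.
2. (Reflection) If $A$ holds, then $w:=\mathsf l(\mathsf k\ulcorner A\urcorner)$ is a universe and $A^w$ holds.
3. (Fixed points) If the free variables of $A$ are among $f,\vec x$, there is a closed term $t$, independent of $u$, with $\mathrm T(t\vec x)\leftrightarrow A(t,\vec x)$ and $\mathrm T_u(t\vec x)\leftrightarrow A^u(t,\vec x)$.
4. (Comprehension) Let $B(y)$ be elementary in a class $w$, and put $b:=\lambda y.\ulcorner B\urcorner$. Then $\mathrm C(b)$ and $\mathrm T(by)\leftrightarrow B(y)$. If $w\sqsubset u$, then also $\mathrm C^u(b)$.

*Proof.* Item 1 is proved by induction on $A$, using $\mathsf{KF}(\mathrm T)$, $\mathsf{KF}(\mathrm T_u)$ and (U-True).

For item 2, $\mathsf k\ulcorner A\urcorner$ is a class because its only value is true. By (Lim), $w$ is a universe and $\mathrm T_w(\ulcorner A\urcorner)$ holds.

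For item 3, take $t:=\mathsf{rec}(\lambda f\vec x.\ulcorner A\urcorner)$ and apply item 1 at $f=t$.

For item 4, let $X$ be $\mathrm T$, or $\mathrm T_u$ with $w\sqsubset u$. Then $X(wt)\leftrightarrow \mathrm T(wt)$ and $X(\dot\neg(wt))\leftrightarrow\neg \mathrm T(wt)$. Induction on $B$ gives $X(\ulcorner B\urcorner)\leftrightarrow B$ and $X(\dot\neg\ulcorner B\urcorner)\leftrightarrow\neg B$. $\square$

Let $\mathrm{Un}(x)$ be the positive formula $\exists f\,[x=\mathsf lf\land \mathrm C(f)]\land \mathrm C(x)$.

**Lemma 3.3.** Let $u,v$ be universes.

1. $\mathrm C^u(f)\leftrightarrow \mathrm C(f)\land f\sqsubset u$.
2. If $v\sqsubset u$, then $\mathrm T_v(x)\to \mathrm T_u(x)$, and hence $f\sqsubset v\to f\sqsubset u$.
3. $\mathrm{Un}(x)\leftrightarrow \mathrm U(x)$, and $\mathrm{Un}^u(x)\leftrightarrow \mathrm U(x)\land x\sqsubset u$.

*Proof.* Item 1 follows from (U-True) and the consistency of $\mathrm T$. For item 2, $\mathrm T(vx)$ gives $\mathrm T_u(vx)$, and (U-Tran) applies.

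The first part of item 3 follows from (Lim) and (U-Nor). In the second part, the direction from left to right follows from item 1. Conversely, let $x\sqsubset u$ be a universe, and write $x=\mathsf lf$ with $f$ a class. Then $f\sqsubset x$, so $f\sqsubset u$ by item 2. Item 1 gives $\mathrm C^u(f)$ and $\mathrm C^u(x)$. $\square$

### 3.2. Interpretation of $\mathsf{KP}$

We represent sets by well-founded trees, following Aczel [1]. Each tree carries a universe that bounds its height. Write $y\mathrel\varepsilon x$ for $\mathrm T((x)_1y)$. By Lemma 3.2(3), there are closed terms $\mathsf{set}$ and $\mathsf{eq}$ such that $\mathrm{Set}(x):\equiv \mathrm T(\mathsf{set}\,x)$ and $\mathrm{Eq}(x,y):\equiv \mathrm T(\mathsf{eq}\,x\,y)$ satisfy

$$\mathrm{Set}(x)\leftrightarrow \mathrm{Un}((x)_0)\land \mathrm C((x)_1)\land\forall y\,\bigl[\mathrm T(\dot\neg((x)_1y))\lor(\mathrm C^{(x)_0}((y)_0)\land \mathrm{Set}(y))\bigr],$$

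$$\begin{aligned}\mathrm{Eq}(x,y)\leftrightarrow{}&\forall x'\,[\mathrm T(\dot\neg((x)_1x'))\lor\exists y'\mathrel\varepsilon y\ \mathrm{Eq}(x',y')]\\&\land\forall y'\,[\mathrm T(\dot\neg((y)_1y'))\lor\exists x'\mathrel\varepsilon x\ \mathrm{Eq}(x',y')].\end{aligned}$$

The same equivalences hold relativised to any universe. Call $x$ a *code* if $\mathrm{Set}(x)$. For a universe $w$, call $x$ a *$w$-code* if $\mathrm{Set}^w(x)$. By Lemma 3.3,

$$\mathrm{Set}(x)\leftrightarrow \mathrm U((x)_0)\land \mathrm C((x)_1)\land\forall y\mathrel\varepsilon x\,[\mathrm{Set}(y)\land(y)_0\sqsubset(x)_0],\tag{1}$$

$$\mathrm{Set}^w(x)\leftrightarrow \mathrm U((x)_0)\land(x)_0\sqsubset w\land \mathrm C^w((x)_1)\land\forall y\mathrel\varepsilon x\,[\mathrm{Set}^w(y)\land(y)_0\sqsubset(x)_0].\tag{2}$$

Every $w$-code is a code, and is a $u$-code for each universe $u\sqsupset w$. By Reflection, any finitely many codes are $w$-codes for some $w$. By (1) and (UI), applied to $(x)_0$, we have *induction on codes* along $\varepsilon$ for all formulas. For a $w$-code $x$, the relation $y\mathrel\varepsilon x$ is equivalent to $\mathrm T_w((x)_1y)$, which we write $y\mathrel{\varepsilon_w}x$.

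**Lemma 3.4.** Let $w$ be a universe. Let $B(y)$ be elementary in $w$ and imply $\mathrm{Set}^w(y)$. Then

$$\{y:B\}_w:=(w,\lambda y.\ulcorner B\urcorner)$$

is a $u$-code for every universe $u\sqsupset w$. In particular, it is a code. Its $\varepsilon$-elements are exactly the $y$ with $B(y)$.

*Proof.* By Comprehension, its second component is a class in $u$ with extension $B$. If $B(y)$, then $y$ is a $u$-code, and $(y)_0\sqsubset w$ by (2). So (2) applies with $u$ in place of $w$. Such a $u$ exists, namely $\mathsf lw$. $\square$

Define a translation $\varphi\mapsto\varphi^*$ of the language of set theory as follows. Quantifiers range over codes, equality becomes $\mathrm{Eq}$, and $x\in y$ becomes $\exists y'\mathrel\varepsilon y\ \mathrm{Eq}(x,y')$.

**Proposition 3.5.** The translation $^*$ interprets $\mathsf{KP}$ in $\mathsf{KFW}$, and every arithmetical sentence is provably equivalent to its translation. On codes, the translation of each $\Sigma_1$-formula is equivalent to a positive formula.

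*Proof.* On codes, $\mathrm{Eq}$ satisfies the recursion for bisimilarity. Induction on codes shows that it is an equivalence relation. The equality axioms and Extensionality follow, and $\in$-induction follows from induction on codes.

On $w$-codes, $\mathrm{Eq}^w$ satisfies the same recursion as $\mathrm{Eq}$, so by induction the two agree there. For a $\Delta_0$-formula $\varphi$, form $\varphi^{[w]}$ by using $\mathrm{Eq}^w$ and $\varepsilon_w$, with bounded quantifiers ranging over $\varepsilon_w$-elements. Then $\varphi^{[w]}$ is elementary in $w$ and equivalent to $\varphi^*$ on $w$-codes. Hence the positive formula

$$\varphi^\sharp(\vec x):\equiv\exists v\,\Bigl[\mathrm{Un}(v)\land\bigwedge_i\mathrm{Set}^v(x_i)\land \mathrm T(\ulcorner\varphi^{[v]}(\vec x)\urcorner)\Bigr]$$

says that the $x_i$ are codes satisfying $\varphi^*$. The last assertion of the proposition follows.

*Pair, Union and $\Delta_0$-Separation.* Choose $w$ such that all parameters are $w$-codes. Lemma 3.4 provides the codes

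$$\{y:y=a\lor y=b\}_w,\qquad\{y:\exists z\mathrel{\varepsilon_w}a\ (y\mathrel{\varepsilon_w}z)\}_w,\qquad\{y:y\mathrel{\varepsilon_w}a\land\varphi^{[w]}(y)\}_w.\tag{3}$$

*$\Delta_0$-Collection.* The premise for a code $a$ is equivalent to the positive formula

$$\forall x\,\bigl[\mathrm T(\dot\neg((a)_1x))\lor\exists y\,(\mathrm{Set}(y)\land\varphi^\sharp(x,y))\bigr].$$

Reflect it into a universe $w$. By Lemma 3.2(1), every $x\mathrel\varepsilon a$ then has a witness that is a $w$-code. So $\{y:\mathrm{Set}^w(y)\}_w$ is a bound.

*Infinity.* By primitive recursion, define $\nu$ as follows. Put $\nu\mathsf 0:=\{y:y\ne y\}_{w_0}$ with $w_0:=\mathsf l(\mathsf k\ulcorner\mathsf 0=\mathsf 0\urcorner)$, and

$$\nu(\mathsf s_{\mathsf N}n):=\{y:y=\nu n\lor y\mathrel{\varepsilon_w}\nu n\}_w\qquad\text{with }w:=\mathsf l(\mathsf k(\mathsf{set}(\nu n))).$$

By induction and Reflection, $\nu n$ codes a finite ordinal and $\nu(\mathsf s_{\mathsf N}n)$ codes its successor. Reflect $\forall n\,[\neg \mathrm N(n)\lor \mathrm{Set}(\nu n)]$ into a universe $w$. Then $\{y:\exists n\,(\mathrm N(n)\land y=\nu n)\}_w$ codes an inductive set of finite ordinals, that is, $\omega$. By induction on $\mathrm N$, the map $\nu$ is an isomorphism from $\mathrm N$ onto $\omega$ that preserves addition and multiplication. $\square$

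From now on we speak of *sets* in the sense of $^*$. Using $\mathsf{rec}$, take a closed term $\mathsf o$ with

$$\mathsf ou=\bigl(u,\ \lambda y.\ulcorner\exists v\,(\mathrm{Un}^u(v)\land y=\mathsf ov)\urcorner\bigr).$$

**Lemma 3.6.** For each universe $u$, the object $\mathsf ou$ codes an ordinal $|u|=\{|v|:\mathrm U(v)\land v\sqsubset u\}$. Every ordinal has this form. For universes $u,v$, we have $|v|<|u|$ if and only if $v\sqsubset u$, and $|v|=|u|$ if and only if $\mathrm T_v$ and $\mathrm T_u$ coincide.

*Proof.* By Comprehension and Lemma 3.3(3), the $\varepsilon$-elements of $\mathsf ou$ are the $\mathsf ov$ for universes $v\sqsubset u$. By (1) and (UI), $\mathsf ou$ is a code. It codes an ordinal because $\sqsubset$ is transitive.

By induction on codes, the set coded by $x$ has rank at most $|(x)_0|$. So an ordinal coded by $x$ is an element of $|\mathsf l(x)_0|$, and therefore has the form $|v|$. Coextensive universes have the same $\sqsubset$-predecessors, so the last sentence follows from (U-Lin). $\square$

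### 3.3. Models of $\mathsf{KFW}$

We adapt Kahle's model [18] by adding atoms that become classes at prescribed levels. Let $D$ consist of the closed terms over the constants of $\mathcal L_{FS}$ and some further constants. The further constants include *atoms* $a_\xi$, for $\xi$ in an initial segment of the ordinals.

Let $\approx$ be the conversion relation generated by the equations of $\mathsf{TON}$, read from left to right, with $\mathsf p_{\mathsf N}$ and $\mathsf d_{\mathsf N}$ acting only on numerals. These rules are orthogonal, hence confluent. Interpret equality by $\approx$ and $\mathrm N$ by convertibility to a numeral. This gives a model of $\mathsf{TON}$ [5].

No rule has a dotted constant, $\mathsf l$, or an atom as its head. By confluence we get *unique readability*: two terms with such heads are convertible only if they have the same head, the same number of arguments, and convertible arguments. In Section 5.3 we add one more rule and check confluence again.

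Call $f$ *total in* $Z\subseteq D$ if for every $x\in D$ either $fx\in Z$ or $\dot\neg(fx)\in Z$. We define $Z_\alpha\subseteq D$ by recursion on $\alpha$. Write $\mathrm{lev}(f)$ for the least $\beta$ such that $f$ is total in $Z_\beta$, if there is one. The *basic facts* at level $\alpha$ are the terms convertible to one of the following:

- $a_\xi x$, where $\xi<\alpha$ and $x\in D$;
- $\mathsf lfy$, where $\mathrm{lev}(f)<\alpha$ and $y\in Z_{\mathrm{lev}(f)}$;
- $\dot\neg(\mathsf lfy)$, where $\mathrm{lev}(f)<\alpha$ and $y\notin Z_{\mathrm{lev}(f)}$.

Let $Z_\alpha$ be generated from these by conversion and the right-to-left directions of the equivalences in $\mathsf{KF}(X)$. The structure $\mathcal M(D)$ interprets $\mathrm T$ by $Z:=\bigcup_\alpha Z_\alpha$. It interprets $\mathrm U$ by the terms convertible to some $\mathsf lf$ for which $\mathrm{lev}(f)$ is defined.

**Lemma 3.7.** Suppose that the following holds:

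> (Bd) if $gx\in Z$ for all $x\in D$, then there is an $\alpha$ with $gx\in Z_\alpha$ for all $x\in D$.

Then $\mathcal M(D)\models\mathsf{KFW}$. For universes $\mathsf lf$ and $\mathsf lg$, we have $\mathsf lf\sqsubset\mathsf lg$ if and only if $\mathrm{lev}(f)<\mathrm{lev}(g)$. Moreover, $\mathrm{lev}(a_\xi)=\xi+1$.

*Proof.* The basic facts increase with $\alpha$, and hence so do the $Z_\alpha$. By unique readability, $Z_\alpha$ satisfies both directions of the equivalences. For the same reason, a term $a_\xi x$ or $\mathsf lfy$, or the negation of such a term, is in $Z_\alpha$ only if it is a basic fact. This gives $\mathrm{lev}(a_\xi)=\xi+1$. No term is a basic fact together with its negation, so the usual induction along the generation of $Z_\alpha$ shows that $Z_\alpha$ is consistent.

Thus $\mathsf{KF}(Z_\alpha)$ holds. So does $\mathsf{KF}(Z)$, where the clause for $\dot\forall$ uses (Bd). If $\mathrm{lev}(f)$ is defined, then $\mathrm T_{\mathsf lf}$ is $Z_{\mathrm{lev}(f)}$, and $\mathsf lf$ is total in $Z_{\mathrm{lev}(f)+1}$. This verifies the first axiom of Definition 2.1, (U-True) and (U-Nor).

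For (Lim), let $f$ be total in $Z$. Applying (Bd) to $\lambda x.\ulcorner \mathrm T(fx)\lor\neg \mathrm T(fx)\urcorner$ shows that $\mathrm{lev}(f)$ is defined. Since $Z$ is consistent, $Z$ and $Z_{\mathrm{lev}(f)}$ agree on all terms $fx$ and $\dot\neg(fx)$. So $f\sqsubset\mathsf lf$.

Finally, $\mathsf lfy$ or its negation lies in $Z_{\mathrm{lev}(g)}$ exactly when $\mathrm{lev}(f)<\mathrm{lev}(g)$. This gives the description of $\sqsubset$, and with it (U-Tran) and (U-Lin). The schema (UI) follows by induction on levels. $\square$

If $D$ is a set, then (Bd) holds by Replacement. Without further constants, the construction goes through in $\mathsf{KPi}$, Kripke–Platek set theory with the axiom that every set lies in an admissible set. Indeed, each least fixed point can be computed in any admissible set containing its parameters, so $\alpha\mapsto Z_\alpha$ is a $\Sigma$-recursion, and (Bd) follows by $\Sigma$-reflection. Recall that $\mathsf{KPi}$ is proof-theoretically equivalent to $\mathsf T_0$ (see [15, 16]).

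**Corollary 3.8.** Every arithmetical theorem of $\mathsf{KFW}$ is provable in $\mathsf{KPi}$.

## 4. Extension by typical ambiguity

### 4.1. System $\mathsf{KFA}$

**Definition 4.1.** Add a unary function symbol $x\mapsto x^+$ to $\mathcal L_{FS}$. The *shift axioms* are:

- (S1) $(xy)^+=x^+y^+$, and $c^+=c$ for each constant $c$;
- (S2) $\mathrm T(x^+)\leftrightarrow \mathrm T(x)$;
- (S3) $\exists u\,[\mathrm U(u)\land u\sqsubset u^+]$.

$\mathsf{KFA}{\upharpoonright}$ is $\mathsf{KFW}$ with the shift axioms. $\mathsf{KFA}$ is obtained from it by extending induction on $\mathrm N$ and (UI) to the new language.

By (S1), $t^+=t$ for every closed $\mathcal L_{FS}$-term $t$. Apply this to $t=\lambda\vec x.\ulcorner A\urcorner$. Then (S2) and Lemma 3.2(1) give

$$A(\vec x)\leftrightarrow A(\vec x^{\,+})\qquad\text{for every positive $\mathcal L_{FS}$-formula }A.\tag{4}$$

In particular, shifts of universes are universes. So (S3) yields a hierarchy $u_0\sqsubset u_1\sqsubset\cdots$ with $u_{n+1}=u_n^+$. For every closed term $t$, we have

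$$\mathrm T(tu_0\dots u_n)\leftrightarrow \mathrm T(tu_1\dots u_{n+1}).$$

Thus the truth of a statement about these levels is unaffected when every level is raised by one, which is typical ambiguity in its familiar form.

**Proposition 4.2.** $\mathsf{KFA}{\upharpoonright}$ is conservative over $\mathsf{KFW}$.

*Proof.* Every model of $\mathsf{KFW}$ has an infinite $\sqsubset$-chain of universes $w_0,\ \mathsf lw_0,\ \mathsf l(\mathsf lw_0),\dots$. Add Skolem functions. By the Ehrenfeucht–Mostowski theorem, there is an elementarily equivalent model generated by indiscernibles $(c_i)_{i\in\mathbb Z}$ with $\mathrm U(c_i)$ and $c_i\sqsubset c_{i+1}$. The map $c_i\mapsto c_{i+1}$ extends to an automorphism, which satisfies the shift axioms. $\square$

### 4.2. Lower bound of $\mathsf{KFA}$

Extend the translation $^*$ by interpreting $j(x)$ as $x^+$.

**Lemma 4.3.** The translation $^*$ interprets $\mathsf{KP}_j$ in $\mathsf{KFA}$. Moreover, $j(|u|)=|u^+|$ for every universe $u$.

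*Proof.* By (4), the shift maps codes to codes and respects $\mathrm{Eq}$. By (4) and Proposition 3.5, it is $\Sigma_1$-elementary. The extended schema (UI) gives induction on codes, and hence $\in$-induction, for formulas with $j$.

As $\mathsf o$ is a closed term, $(\mathsf ou)^+=\mathsf o(u^+)$, so $j(|u|)=|u^+|$. For the universe $u$ given by (S3), we get $j(|u|)>|u|$. $\square$

We now work in $\mathsf{KP}_j$. Let $\kappa$ be the least ordinal moved by $j$. By induction, $j(\alpha)\ge\alpha$ for all $\alpha$. Since $j$ fixes $0$ and $\omega$ and commutes with the successor operation, $\kappa$ is a limit ordinal above $\omega$.

Put $\kappa_0:=\kappa$ and $\kappa_{n+1}:=j(\kappa_n)$. Formally, $\kappa_n$ is the last entry of the finite sequence of length $n+1$ obeying this recursion. That sequence exists and is unique by induction on $n$. The $\kappa_n$ are increasing limit ordinals.

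We need the next lemma for two different hierarchies. The map $\alpha\mapsto H_\alpha$ may involve further vocabulary, provided that $\in$-induction holds for that vocabulary. Call the map an *invariant hierarchy* if:

- (H1) each $H_\alpha$ is a transitive set whose elements have rank below $\alpha$, the $H_\alpha$ are increasing, and $H_\delta=\bigcup_{\alpha<\delta}H_\alpha$ for limit $\delta$;
- (H2) $j(H_\alpha)=H_{j(\alpha)}$;
- (H3) if $\delta$ is a limit and $\alpha<\delta$, then every subset of $H_\alpha$ definable over $(H_\alpha,\in)$ with parameters belongs to $H_\delta$.

**Lemma 4.4** (in $\mathsf{KP}_j$). Let $(H_\alpha)$ be an invariant hierarchy. For every $n\in\omega$:

1. $H_{\kappa_n}\prec H_{\kappa_{n+1}}$, and $j$ maps $H_{\kappa_n}$ elementarily into $H_{\kappa_{n+1}}$;
2. $H_{\kappa_n}\models\mathsf{ZF}$;
3. the ordinals of $H_{\kappa_n}$ are exactly those below $\kappa_n$.

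*Proof.* First, $j$ fixes every set $x$ of rank below $\kappa$, by induction on the rank. Indeed, $j(x)$ has the same rank as $x$, and each $y$ of smaller rank satisfies $y\in j(x)\leftrightarrow j(y)\in j(x)\leftrightarrow y\in x$. In particular, $j$ fixes all codes of formulas, and $j(s)=j\circ s$ for finite sequences $s$.

Satisfaction is $\Delta_1$, so by (H2) the map $j$ is elementary from $H_{\kappa_n}$ into $H_{\kappa_{n+1}}$. On $H_\kappa$ it is the identity, so $H_\kappa\prec H_{\kappa_1}$. The relation $\prec$ is $\Delta_1$ as well. Applying $j$ and using induction on $n$ gives item 1.

*Claim. If $y\in H_{\kappa_1}$ has rank below $\kappa$, then $y\in H_\kappa$.*

By (H1), there is a unique $\beta<\kappa_1$ with $y\in H_{\beta+1}\setminus H_\beta$. Since $j(y)=y$, (H2) gives $y\in H_{j(\beta)+1}\setminus H_{j(\beta)}$. So $j(\beta)=\beta$. But $j$ sends every ordinal in $[\kappa,\kappa_1)$ to an ordinal $\ge\kappa_1$. Hence $\beta<\kappa$, which proves the claim.

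Now let $x,y\in H_\kappa$. Each of

$$\emptyset,\quad\{x,y\},\quad\textstyle\bigcup x,\quad\{z\in H_\kappa:z\subseteq x\},\quad\{z\in x:H_\kappa\models\varphi(z)\}$$

is a definable subset of $H_\kappa$ of rank below $\kappa$. By (H3) and the claim, it belongs to $H_\kappa$. So $H_\kappa$ satisfies Pair, Union, Power Set and Separation. Extensionality and Foundation hold by transitivity.

By (H3), $H_\kappa\in H_{\kappa_1}$. It is an inductive set, so Infinity holds in $H_{\kappa_1}$, and therefore in $H_\kappa$. If $H_\kappa\models\forall x\in a\,\exists y\,\varphi$, then $b=H_\kappa$ witnesses $H_{\kappa_1}\models\exists b\,\forall x\in a\,\exists y\in b\,\varphi$. By elementarity, such a $b$ exists in $H_\kappa$. Thus $H_\kappa\models\mathsf{ZF}$, and item 2 follows from item 1.

Let $\gamma\le\kappa$ be the set of ordinals in $H_\kappa$. By (H3), $\gamma\in H_{\kappa_1}$, whose set of ordinals is $j(\gamma)$. So $\gamma<j(\gamma)$, and hence $\gamma=\kappa$. Applying $j$ repeatedly gives item 3. $\square$

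**Theorem 4.5.** $\mathsf{KFA}$ interprets $\mathsf{ZFC}_j$, preserving arithmetical sentences.

*Proof.* By Lemma 4.3 and Proposition 3.5, we may work in $\mathsf{KP}_j$. The constructible hierarchy is invariant. Let $M$ be the definable transitive class $\bigcup_nL_{\kappa_n}$. By Lemma 4.4(1), the Tarski–Vaught argument shows, for each formula $\varphi$ without $j$, that

$$\varphi^M(\vec x)\leftrightarrow L_{\kappa_n}\models\varphi(\vec x)\qquad\text{for all $n$ and all }\vec x\in L_{\kappa_n}.$$

So $M$ satisfies $\mathsf{ZF}+V=L$, and hence $\mathsf{ZFC}$. Also $j$ maps $M$ into $M$, and for $\vec x\in L_{\kappa_n}$,

$$\varphi^M(\vec x)\leftrightarrow L_{\kappa_n}\models\varphi(\vec x)\leftrightarrow L_{\kappa_{n+1}}\models\varphi(j(\vec x))\leftrightarrow\varphi^M(j(\vec x)).$$

The ordinal $\kappa\in M$ is moved. Finally, $M$ inherits $\in$-induction for all formulas and has the same $\omega$. $\square$

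### 4.3. Upper bound of $\mathsf{KFA}$

We want a model of $\mathsf{KFW}$ that is definable in $\mathsf{ZFC}$ without parameters, so that $j$ preserves it, and that has universes at arbitrarily high levels. Its domain must be a proper class. This creates two problems: the sets $Z_\alpha$ become classes given by an inductive definition, and (Bd) is no longer automatic. Both are solved by adding dummy atoms, which never become classes. At each level, the atoms that have not yet become classes are indistinguishable from the dummies.

Let $D$ be the class of closed terms over atoms $a_\xi$, for all ordinals $\xi$, and dummy atoms $b_n$, for $n\in\omega$.

**Lemma 4.6** (in $\mathsf{ZFC}$). The relation $t\in Z_\alpha$ is definable without parameters, and (Bd) holds.

*Proof.* Call an atom *$\alpha$-free* if it is a dummy or is $a_\xi$ with $\xi\ge\alpha$. An *$\alpha$-permutation* is a finite product of transpositions of $\alpha$-free atoms, acting on terms by substitution. A class of terms is *$\alpha$-symmetric* if it is invariant under all $\alpha$-permutations. For $\beta\le\alpha$, every $\beta$-symmetric class is $\alpha$-symmetric.

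Let $D_\alpha$ be the set of terms whose atoms are dummies or $a_\xi$ with $\xi<\alpha$. Every term is carried into $D_\alpha$ by an $\alpha$-permutation. Therefore an $\alpha$-symmetric class $X$ is uniformly definable from its *trace* $X\cap D_\alpha$, which is a set.

Suppose that $Z_\beta$ is $\beta$-symmetric for each $\beta<\alpha$. Then the basic facts at level $\alpha$ form an $\alpha$-symmetric class. Conversion and the generating clauses are invariant under permutations of atoms. So every stage in the generation of $Z_\alpha$ is $\alpha$-symmetric.

The trace of each stage is defined from the earlier traces by a fixed first-order formula. Hence the whole construction is an ordinary transfinite recursion on traces. The generation of $Z_\alpha$ terminates because its traces are increasing subsets of $D_\alpha$. This defines $Z_\alpha$ and shows that it is $\alpha$-symmetric.

For (Bd), suppose that $gx\in Z$ for all $x$. By Replacement, there is a limit ordinal $\delta$ such that $g\in D_\delta$ and, for all $\gamma<\delta$ and $x\in D_\gamma$, we have $gx\in Z_\delta$.

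Let $x\in D$ be arbitrary. Choose a $\delta$-permutation $\pi$ that exchanges the atoms $a_\xi$ in $x$ with $\xi\ge\delta$ for dummies occurring in neither $g$ nor $x$. Then $\pi g=g$, and $\pi x\in D_\gamma$ for some $\gamma<\delta$. So $\pi(gx)\in Z_\delta$, and $gx\in Z_\delta$ by symmetry. $\square$

**Theorem 4.7.** $\mathsf{KFA}$ and $\mathsf{ZFC}_j$ are mutually interpretable and have the same arithmetical theorems.

*Proof.* One direction is Theorem 4.5. For the other, work in $\mathsf{ZFC}_j$. By Lemmas 3.7 and 4.6, $\mathcal M(D)$ is a class model of $\mathsf{KFW}$ definable without parameters. Its numbers are isomorphic to $\omega$.

Interpret $x^+$ as $j(x)$. By elementarity, $j$ maps $D$ into $D$, fixes the constants of $\mathcal L_{FS}$, commutes with application, and preserves $\approx$ and $Z$ in both directions. This gives (S1) and (S2). If $j(\kappa)>\kappa$, then $j(\mathsf la_\kappa)=\mathsf la_{j(\kappa)}$, and $\mathsf la_\kappa\sqsubset\mathsf la_{j(\kappa)}$ by Lemma 3.7. This gives (S3).

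The two extended induction schemata reduce to induction on $\omega$ and on levels for formulas with $j$. Both follow from $\in$-induction. $\square$

With Fact 2.3 we obtain the following.

**Corollary 4.8.** For each $n$, $\mathsf{KFA}$ proves every arithmetical theorem of $\mathsf{ZFC}+{}$"there is an $n$-ineffable cardinal", as well as the consistency of that theory. If there is an $\omega$-Erdős cardinal, then $\mathsf{KFA}$ is consistent.

## 5. Extension by an ambiguity operation

### 5.1. System $\mathsf{KFO}$

In $\mathsf{KFA}$, propositions cannot mention the shift. In a type-free setting it is natural to remove this restriction by letting the shift be one of the objects.

**Definition 5.1.** $\mathsf{KFO}$ is the $\mathcal L_{FS}$-theory consisting of $\mathsf{KFW}$ and the sentence which says that for some $\sigma$ the map $x\mapsto\sigma x$ satisfies (S1)–(S3).

This is a single sentence, because there are only finitely many constants. The induction schemata of $\mathsf{KFW}$ already allow $\sigma$ as a parameter. So all of Section 4.2 is available in $\mathsf{KFO}$, with $x^+=\sigma x$.

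### 5.2. Lower bound of $\mathsf{KFO}$

We want an inner model of $\mathsf{ZF}$ that contains the restrictions of $j$ to its elements. The constructible hierarchy is too thin for this, and the rank hierarchy is unavailable because we have no power sets. We use the hierarchy of universes instead. Work in $\mathsf{KFO}$, and put

$$\mathsf hu:=\{y:\exists v\,(\mathrm{Un}^u(v)\land \mathrm T_u(v(\mathsf{set}\,y)))\}_u.$$

For a universe $u$, the $\varepsilon$-elements of $\mathsf hu$ are the objects that are $v$-codes for some universe $v\sqsubset u$. These are $u$-codes, so Lemma 3.4 applies. Let $H_\alpha$ be the set coded by $\mathsf hu$, where $|u|=\alpha$. By Lemma 3.6, this is well defined for every ordinal $\alpha$, and

$$H_\alpha=\{z:z\text{ has a $v$-code for some universe $v$ with }|v|<\alpha\}.$$

In particular, if $|w|=\beta$, then $H_{\beta+1}$ consists of the sets that have a $w$-code. Every set formed over $w$ by Lemma 3.4 belongs to $H_{\beta+2}$.

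**Lemma 5.2.** $(H_\alpha)$ is an invariant hierarchy. For every $\alpha$, the restriction $j{\upharpoonright}H_\alpha$ is a set, and it belongs to $H_\delta$ for each limit $\delta>j(\alpha)$.

*Proof.* By (2), the $\varepsilon$-elements of a $v$-code are $v$-codes, and a $v$-code $x$ codes a set of rank at most $|(x)_0|<|v|$. Together with the displayed description of $H_\alpha$, this gives (H1). Since $\sigma(\mathsf hu)=\mathsf h(\sigma u)$ and $|\sigma u|=j(|u|)$, we have (H2).

For (H3), note first that $H_\beta\in H_{\beta+2}$. By (3), pairs, unions and $\Delta_0$-separations with parameters in $H_{\beta+1}$ lie in $H_{\beta+2}$. So if $x,y\in H_{\beta+1}$, then $x\times y$ is a $\Delta_0$-definable subset of $H_{\beta+3}$.

It follows that for limit $\delta$ the transitive set $H_\delta$ is closed under the finitely many Gödel operations and contains each $H_\alpha$ with $\alpha<\delta$. Provably in $\mathsf{KP}$, these operations generate all definable subsets of $H_\alpha$ from $H_\alpha$ and its elements [3, Chapter II]. This gives (H3).

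For the last assertion, take universes $u,w$ with $|u|=\alpha$ and $|w|=j(\alpha)+3$. Then $\mathsf hu$ is a $w$-code. If $x\mathrel\varepsilon\mathsf hu$, then $\sigma x\mathrel\varepsilon\mathsf h(\sigma u)$ by (4), so $x$ and $\sigma x$ are both $w$-codes. The ordered pair of the sets they code lies in $H_{j(\alpha)+3}$, so it has a $w$-code too.

Let $\varphi(z,x,x')$ be the $\Delta_0$-formula $z=\langle x,x'\rangle$. Because $\sigma x$ is a term of $\mathcal L_{FS}$, the formula

$$B(z):\equiv \mathrm{Set}^w(z)\land\exists x\mathrel{\varepsilon_w}\mathsf hu\ \ \varphi^{[w]}(z,x,\sigma x)$$

is elementary in $w$. By Lemma 3.4, $\{z:B\}_w$ is a code. It codes $j{\upharpoonright}H_\alpha$, which therefore belongs to $H_{j(\alpha)+5}$. $\square$

**Theorem 5.3.** $\mathsf{KFO}$ proves, under the translation $^*$, that $\mathsf{ZF}+\mathsf{WA}_0$ has a transitive set model.

*Proof.* Choose a universe $u_0$ with $|u_0|=\kappa$. Since $\sigma$ is an operation, primitive recursion gives an operation $n\mapsto u_n$ with $u_{n+1}=\sigma u_n$. By induction, each $u_n$ is a universe and $|u_n|=\kappa_n$.

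Reflect $\forall n\,[\neg \mathrm N(n)\lor \mathrm{Un}(u_n)]$ into a universe $w$. By Lemma 3.3(3), $\kappa_n<|w|$ for all $n$. So the $\kappa_n$ have a least upper bound $\theta$, and $M:=H_\theta=\bigcup_nH_{\kappa_n}$ is a set.

By Lemmas 4.4 and 5.2, $M$ is the union of an elementary chain of models of $\mathsf{ZF}$, and $j{\upharpoonright}M$ is a set. As in Theorem 4.5, $j$ is an elementary embedding of $M$ into itself that moves $\kappa$. If $x\in H_{\kappa_n}$, then $j{\upharpoonright}x$ is a restriction of $j{\upharpoonright}H_{\kappa_n}$, which lies in $H_{\kappa_{n+2}}$ by Lemma 5.2. Hence $j{\upharpoonright}x\in M$. $\square$

**Corollary 5.4.** $\mathsf{KFO}$ proves the consistency of $\mathsf{ZFC}$ with a proper class of supercompact cardinals.

*Proof.* Take $M$ as above, and compute the sets $V_\alpha$ in $M$. Let $f\in M$ map some $V_\alpha$, with $\alpha<\kappa$, into $\kappa$. Then $j(f)=f$, which is bounded in $\kappa_1$. By elementarity, $f$ is bounded in $\kappa$. Again by elementarity, each $V_{\kappa_m}$ is closed in $M$ under functions with domain $V_\alpha$, for $\alpha<\kappa_m$.

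By induction on $n$, we have $j^n{\upharpoonright}x\in M$ for all $x\in M$. Given an ordinal $\alpha>\kappa$ of $M$, choose $n$ with $\alpha<\kappa_n$. Then

$$j^n{\upharpoonright}V_{\kappa_n}\colon V_{\kappa_n}\to V_{\kappa_{2n}}$$

is elementary, has critical point $\kappa$, and sends $\kappa$ to $\kappa_n>\alpha$. So $\kappa$ is supercompact in $M$. By elementarity, so is every $\kappa_n$, and these are cofinal in $M$. Now apply Fact 2.4 and the preservation of arithmetical sentences. $\square$

### 5.3. Upper bound of $\mathsf{KFO}$

We need a combinatory algebra with an element $\sigma$ that acts as an endomorphism of the whole algebra, including $\sigma$ itself. Taking $x=\sigma$ in (S1) gives $\sigma(\sigma y)=(\sigma\sigma)(\sigma y)$, an instance of left distributivity. This suggests using Laver's algebra of embeddings.

Assume $\mathsf I_0$, witnessed by $J$ and $\lambda$. Let $\kappa$ be the critical point of $J$, and put $j:=J{\upharpoonright}V_\lambda$. Let $E$ be the set of elementary embeddings $V_\lambda\to V_\lambda$. For $i,i'\in E$, put

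$$i\cdot i':=\bigcup_{\alpha<\lambda}i(i'\cap V_\alpha).$$

By [19], $i\cdot i'\in E$, and

$$(i\cdot i')\circ i=i\circ i',\qquad i\cdot(i'\cdot i'')=(i\cdot i')\cdot(i\cdot i'').\tag{5}$$

Also $j\in E$ and $J(i)=j\cdot i$, since $J(i)\cap V_{j(\alpha)}=j(i\cap V_\alpha)$ for all $\alpha<\lambda$.

Let $D$ be the set of closed terms over atoms $a_\xi$, for $\xi<\lambda$, and new constants $e_i$, for $i\in E$. For $t\in D$, let $t^i$ result from replacing each $a_\xi$ by $a_{i(\xi)}$ and each $e_{i'}$ by $e_{i\cdot i'}$. By (5),

$$(t^{i'})^i=(t^i)^{i\cdot i'}.\tag{6}$$

Add to the rules of Section 3.3 the rule $e_it\to t^i$, for all $t\in D$.

**Lemma 5.5.** The extended reduction relation is confluent.

*Proof.* We use parallel reduction, as in [24]. Let $\Rightarrow$ be the least reflexive relation such that:

- $s\Rightarrow s'$ and $t\Rightarrow t'$ imply $st\Rightarrow s't'$;
- each old redex reduces to its contractum, with the arguments replaced by $\Rightarrow$-reducts;
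- $t\Rightarrow t'$ implies $e_it\Rightarrow(t')^i$.

This relation has the same reflexive transitive closure as one-step reduction.

First, $t\Rightarrow t'$ implies $t^i\Rightarrow(t')^i$, by induction on the definition of $\Rightarrow$. The old rules do not inspect the constants that are renamed. For the new rule, suppose $s\Rightarrow s'$. The induction hypothesis and (6) give

$$(e_{i'}s)^i=e_{i\cdot i'}\,s^i\ \Rightarrow\ ((s')^i)^{i\cdot i'}=((s')^{i'})^i.$$

Define the complete development $t^\circ$ as usual, with the extra clause $(e_is)^\circ:=(s^\circ)^i$. We show by induction on $t$ that $t\Rightarrow t'$ implies $t'\Rightarrow t^\circ$. No $e_i$ occurs in the pattern of an old rule, so the old cases are unchanged.

If $t=e_is$, then $t'$ is $e_is'$ or $(s')^i$ for some $s'$ with $s\Rightarrow s'$. By the induction hypothesis, $s'\Rightarrow s^\circ$. In the first case, $t'\Rightarrow(s^\circ)^i$ by the new rule. In the second case, it follows from the previous paragraph.

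So $\Rightarrow$ has the diamond property, and confluence follows. $\square$

**Theorem 5.6.** $\mathsf{ZFC}+\mathsf I_0$ proves that $\mathsf{KFO}$ has a model.

*Proof.* By Lemma 5.5, the construction of Section 3.3 applies to $D$. It uses no choice, so we may carry it out in $L(V_{\lambda+1})$. As $D$ is a set, (Bd) holds, and $\mathcal M(D)\models\mathsf{KFW}$ by Lemma 3.7.

The set $Z$ is definable in $L(V_{\lambda+1})$ from $\lambda$. Hence $J(Z)=Z$, and $t\in Z\leftrightarrow J(t)\in Z$. Terms are finite, so $J(t)=t^j$.

Put $\sigma:=e_j$. Then $\sigma t\approx t^j=J(t)$ for all $t\in D$, which gives (S2). We have $(st)^j=s^jt^j$, and the constants of $\mathcal L_{FS}$ are unchanged, which gives (S1). Finally, $\sigma(\mathsf la_\kappa)\approx\mathsf la_{j(\kappa)}$, so (S3) follows from Lemma 3.7. $\square$

## 6. Conclusion

**Conclusion 6.1.** Typical ambiguity over $\mathsf{KFW}$ has the following strength.

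- $\mathsf{KFA}{\upharpoonright}$ is conservative over $\mathsf{KFW}$, and so is no stronger than $\mathsf T_0$.
- $\mathsf{KFA}$ is mutually interpretable with $\mathsf{ZFC}_j$ and has the same arithmetical theorems.
- $\mathsf{KFO}$ proves the consistency of $\mathsf{ZF}+\mathsf{WA}_0$, and of $\mathsf{ZFC}$ with a proper class of supercompact cardinals. It is consistent relative to $\mathsf I_0$.

As far as strength is concerned, then, semantic assumptions can replace the axioms of set theory. The results also show that typical ambiguity is a substantial commitment. Anyone who accepts it in Specker's form for a well-ordered hierarchy of truth, and treats induction as open-ended, is committed to the consistency of large cardinals.

Three questions remain. First, we have not determined the exact strength of $\mathsf{KFO}$. Second, we have treated only the Strong Kleene schema. It would be interesting to know the effect of ambiguity on the Aczel–Feferman and supervaluational systems of [15]. Third, a shift in $\mathsf{KFA}$ fixes every natural number, so the principle needs individuals other than numbers. Whether some comparable principle gives this strength to a truth theory over Peano arithmetic is open.
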